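\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\ep}{\epsilon}
\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathfrak D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\OO}{\mathbf O}
\newcommand{\ee}{\mathrm e}
\newcommand{\fa}{f_{\mathrm a}}
\newcommand{\pa}{\psi_{\mathrm a}}
\newcommand{\fin}{f_{\mathrm{in}}}

\begin{document}

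\title[Almost global phase mixing in a Kepler potential]{Almost global nonlinear phase mixing for the Vlasov--Poisson system in a Kepler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider small spherically symmetric solutions of the gravitational Vlasov--Poisson system around a point mass, supported on bounded orbits. For data of size $\ep$ and finite regularity, Chaturvedi and Luk proved nonlinear phase mixing up to time $\ep^{-1}(\log\frac1\ep)^{-2}$, just before echoes begin to amplify.

We show that for data in the Gevrey class of index $\sigma>1$, phase mixing lasts up to time $\ep^{-M}$ for every $M<1+\frac1{2(\sigma-1)}$. Thus every Gevrey class gains a power of $\ep$, and every power is reached as $\sigma\to1$. With a large but finite number of derivatives we reach any fixed multiple of $\ep^{-1}\log\frac1\ep$. The proof measures regularity with time translation and Kepler scaling, which pass through the Poisson equation without loss.
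\end{abstract}

\maketitle

\section{Introduction}

A collisionless gas orbiting a fixed point mass is described by
\begin{equation}\label{eq:VP}
\rd_tf+v\cdot\nabla_xf-\nabla_x\Big(\varphi-\frac1{|x|}\Big)\cdot\nabla_vf=0,\qquad \varphi=\Delta^{-1}\int_{\mathbb R^3}f\,dv,\qquad f|_{t=0}=\fin\ge0 .
\end{equation}
We study spherically symmetric solutions. These are functions of $t$ and $z=(r,w,L)$, where $r=|x|$, $w=x\cdot v/|x|$ and $L=|x\times v|^2$. The data will be compactly supported in the set of points that lie on non-circular Kepler ellipses,
\[
\mathcal O=\Big\{L>0,\quad -\frac1{2L}<\frac{w^2}2+\frac L{2r^2}-\frac1r<0\Big\}.
\]
Spherically symmetric $C^1_c$ data supported away from $L=0$ have global classical solutions \cite[Theorem 2.1]{Sch}. Bounded orbits do not disperse, so any relaxation has to come from phase mixing.

Chaturvedi and Luk \cite{CL} proved that phase mixing does occur for a long time. For data of size $\delta\ep$ in $C^{N+1}$, with $N\ge8$ and $\delta$ a small constant, they showed that
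\[
|\rd_r^j\rd_t\varphi|\ls\delta\ep\langle t\rangle^{-\min\{N-j+2,N\}}\qquad\text{for } j\le N,\quad t\le\ep^{-1}(\log\tfrac1\ep)^{-2},
\]
together with bounds on the derivatives of $f$. Nonlinear echoes begin to amplify at time $\ep^{-1}$. On the torus, Gevrey regularity overcomes them, and \cite{CL} raises the corresponding problem for \eqref{eq:VP}.

\begin{question}
Does phase mixing for \eqref{eq:VP} survive beyond the echo time when the data are smoother, and for how long?
\end{question}

Our main result shows that it survives for arbitrarily large powers of $\ep^{-1}$.

\begin{theorem}[Almost global phase mixing for Gevrey data]\label{thm:main}
Let $\mathcal S_0\subset\mathcal O$ be compact, and let $\sigma>1$, $A\ge1$, $N\in\mathbb N$ and
\[
1<M<1+\frac1{2(\sigma-1)}.
\]
There are $\ep_0,C>0$, depending only on these quantities, with the following property. Let $0<\ep\le\ep_0$, and let $\fin$ be spherically symmetric, supported in $\mathcal S_0$, and such that
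\begin{equation}\label{eq:data}
|\rd_z^\beta\fin|\le\ep A^{|\beta|}\,|\beta|!^{\,\sigma}\qquad\text{for all }\beta .
\end{equation}
Then there are a static potential $\varphi_*(r)$, coordinates $(\theta,\omega,\ell=L)$ on a compact set $\K\subset\mathcal O$ in which motion in the potential $\varphi_*-1/r$ is $\dot\theta=\omega$, $\dot\omega=\dot\ell=0$, and a profile $g$ with $\|g\|_{C^N}\le C\ep$, such that the following hold for $0\le t\le T:=\ep^{-M}$.
\begin{enumerate}
\item (Confinement) $f(t)$ is smooth and supported in $\K$.
\item (Asymptotic profile) $\|f(t,\theta+\omega t,\omega,\ell)-g(\theta,\omega,\ell)\|_{C^N}\le C\ep\langle t\rangle^{-N}$.
\item (Decay of the potential) On $\K$, for $j\le N$,
\[
|\rd_r^j(\varphi-\varphi_*)|+|\rd_r^j\rd_t\varphi|\le C\ep\langle t\rangle^{-N}.
\]
\item (Derivatives of $f$) For $|\beta|\le N$,
\[
|\rd_\theta^{\beta_1}\rd_\omega^{\beta_2}\rd_\ell^{\beta_3}f|\le C\ep\langle t\rangle^{\beta_2},\qquad |\rd_z^\beta f|\le C\ep\langle t\rangle^{|\beta|}.
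\]
\end{enumerate}
\end{theorem}

Part of the proof also crosses the echo time in finite regularity.

\begin{theorem}[Finite regularity]\label{thm:finite}
Given $\mathcal S_0$, $N$ and $A\ge1$, there is $N'\in\mathbb N$ such that Theorem~\ref{thm:main} holds with \eqref{eq:data} replaced by $\|\fin\|_{C^{N'}}\le\ep$, with ``smooth'' replaced by ``$C^{N'}$'', and with $T=A\ep^{-1}\log\frac1\ep$.
\end{theorem}

\begin{remark}[Beyond all powers]
By the Denjoy--Carleman theorem there are compactly supported $F\ge0$ that lie in every Gevrey class of index $\sigma>1$. For $\fin=\ep F$, Theorem~\ref{thm:main} gives a phase mixing time longer than every power of $\ep^{-1}$.
\end{remark}

\begin{remark}[What is not proved]
We do not obtain phase mixing for all time, and we do not claim that the range of $M$ is optimal. The proof needs $n\gg\ep T$ derivatives of the data to obey analytic bounds with a radius $\varrho\gg\ep^{1/2}$, while \eqref{eq:data} gives $\varrho\approx n^{1-\sigma}$. This is the only source of the upper bound on $M$. For a given decay rate, Theorem~\ref{thm:finite} requires more derivatives than \cite{CL}.
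\end{remark}

\subsection{Ideas of proof}

\subsubsection{The difficulty}
On the torus, a chain of echoes ends because the Fourier mode decreases along it. Here the potential is a function of $r$, so it contains every Fourier mode of the angle $\theta$. Moreover, a direct comparison of regularity in $r$ with regularity in action angle variables loses a constant factor in the Gevrey radius. Such a loss cannot be repeated at each interaction.

\subsubsection{Two vector fields that lose nothing}
Time translation $\rd_t$ and the Kepler scaling $S=t\rd_t+\frac23r\rd_r+\cdots$ both map functions of $(t,r)$ to functions of $(t,r)$. They therefore pass through the velocity integral and the Poisson equation, and together they control every derivative of the potential.

The self-consistent potential $\varphi_*$ does not decay, and it breaks the scaling symmetry. We define $S$ by dilating the two turning points of each orbit of $\varphi_*-1/r$. Then $Sr=\frac23r$ exactly, and the commutator of $S$ with the suitably normalized transport operator is $O(\ep)\rd_t$. A radius of analyticity $\varrho$ in $\rd_t$ thus pays for a radius of almost $\varrho/(\ep t)$ in $S$. This is much larger than $1/t$.

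\subsubsection{The echo estimate}
We integrate by parts repeatedly in the linearized density (Lemma~\ref{lem:echo}). Each step has one of two outcomes. It may gain $t^{-1}$ and cost a derivative in $r$, which the Poisson equation allows twice. Otherwise it costs $t^{-1}S$, which is small by the previous paragraph, so this can be repeated as often as we wish.

\subsubsection{Approximation and stability}
The echo estimate loses a fixed number of derivatives. Starting from $n$ derivatives we can use it about $n$ times, and we obtain an approximate solution with error $\ee^{-cn}$. A low regularity estimate shows that errors grow at most like $\ee^{C\ep t}$, up to powers of $t$. It remains to take $n\gg\ep T$.

\subsection{Related works}

\subsubsection{Bounded orbits}
The closest work is \cite{CL}. From it we take three ideas: adapting the coordinates to the potential at a later time, integrating by parts at fixed $r$, and trading $w\rd_r\varphi$ for $\rd_t\varphi$. Eo \cite{Eo} proved nonlinear phase mixing up to the echo time for the Einstein--Vlasov system near Schwarzschild. Faou, Rousset and Seetohul \cite{FRS} reached times $c/\ep$ near inhomogeneous states of the HMF model, and noted that it is unclear whether analyticity helps to go further. We know of no earlier result on nonlinear phase mixing for such trapped orbits beyond times $O(\ep^{-1})$. For the linear theory see \cite{RS,HRSS,HS}, and for unbounded orbits see \cite{PW,KW}.

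\subsubsection{Landau damping}
On the torus, damping is global for analytic and suitable Gevrey data \cite{MV,BMM,GNR,IPWW}. Echo chains obstruct this theory in Sobolev spaces \cite{Bed}, and times $\ep^{-N}$ in weaker Gevrey classes are studied in \cite{Zil}. Paying for echoes with a shrinking radius of analyticity is an idea of \cite{MV,BMM,GNR}. Scaling vector fields were used for dispersive Vlasov--Poisson solutions in \cite{Smu}. Lemma~\ref{lem:kato} is a smoothing estimate in the sense of Kato \cite{Kato}.

\subsection{Outline of the paper}
\textbf{Section~\ref{sec:setup}} introduces the coordinates. \textbf{Section~\ref{sec:first}} constructs an approximate solution with error $\ep^K$. We define the norms in \textbf{Section~\ref{sec:norms}} and prove the echo estimate in \textbf{Section~\ref{sec:echo}}. \textbf{Section~\ref{sec:iteration}} makes the error exponentially small, and \textbf{Section~\ref{sec:stability}} compares the approximate solution with the true one. \textbf{Section~\ref{sec:end}} concludes.

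\section{Proof of Theorem~\ref{thm:main}: notation and coordinates}\label{sec:setup}

We work under the assumptions of Theorem~\ref{thm:main}, with $\ep$ small. Constants may depend on the parameters of the theorem and on fixed integers such as $K$ below. They never depend on $\ep$ or $t$, nor on the number of derivatives in a Gevrey bound. We use freely that Gevrey bounds are stable under products, differentiation, composition and inversion of maps \cite{Rod,Kom}. Fix a Gevrey cutoff $0\le\chi\le1$ of index $\sigma$, with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$.

\subsection{The equation}
Put
\[
\Pi h=\iint h\,dw\,dL,\qquad \mathcal Gu(r)=-\pi\int_0^\infty\frac{u(r\varsigma)}{\max\{1,\varsigma\}}\,d\varsigma,\qquad \V=\mathcal G\Pi .
\]
Then $\varphi=\V f$, and \eqref{eq:VP} reads $\cR[f]=0$, where
\[
\cR[u]=\D_0u-\rd_r\V u\,\rd_wu,\qquad \D_0=\rd_t+w\rd_r+(Lr^{-3}-r^{-2})\rd_w .
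\]
The operator $\mathcal G$ commutes with $r\rd_r$. For $u$ supported in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:G}
\rd_r\mathcal Gu=\frac\pi{r^2}\int_0^ru,\qquad\text{and so}\qquad \sum_{b\le2}\|(r\rd_r)^b\mathcal Gu\|_\infty\ls\|u\|_\infty .
\end{equation}

\subsection{Turning point coordinates}
Let $\varphi_*(r)$ satisfy $|\rd_r^j\varphi_*|\le C^{j+1}j!^\sigma\ep$ on compact subsets of $(0,\infty)$, and set $\D=\D_0-\rd_r\varphi_*\rd_w$. Then
\begin{equation}\label{eq:R}
\cR[u]=\D u-\rd_r(\V u-\varphi_*)\,\rd_wu .
\end{equation}
Let $\Psi=r^2\varphi_*$, and write $\Psi[\cdots]$ for its divided differences. For $(a,e,E)\in(0,\infty)\times(0,1)\times\mathbb T$, put $r_\pm=a(1\pm e)$ and
\begin{equation}\label{eq:coords}
\begin{gathered}
H=\frac{\Psi[r_-,r_+]-1}{2a},\qquad L=2\big(Hr_-^2+r_--\Psi(r_-)\big),\qquad r=a(1-e\cos E),\\
\fb=r\big(2\Psi[r_-,r_+,r]-2H\big)^{-1/2},\qquad w=\fb^{-1}ae\sin E .
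\end{gathered}
\end{equation}
The function $\varsigma\mapsto H\varsigma^2+\varsigma-L/2-\Psi(\varsigma)$ vanishes at $r_\pm$. Its value at $r$ is therefore $(r-r_-)(r-r_+)(H-\Psi[r_-,r_+,r])=r^2w^2/2$. Hence
\[
H=\frac{w^2}2+\frac L{2r^2}-\frac1r+\varphi_*(r).
\]

For $\varphi_*=0$, \eqref{eq:coords} is the classical analytic parametrization of $\mathcal O$ by semi-major axis, eccentricity and eccentric anomaly. Fix a compact rectangle $\mathcal Q$ such that $\mathcal S_0$ corresponds to a subset of the interior of $\mathcal Q\times\mathbb T$. Divided differences are averages of derivatives. So for general $\varphi_*$, the map $(a,e,E)\mapsto z$ is an $O(\ep)$ Gevrey perturbation of the Kepler map near $\mathcal Q\times\mathbb T$, and it is a Gevrey diffeomorphism there, uniformly in $\ep$. Let $\K$ be the image of $\mathcal Q\times\mathbb T$, and let $\mathcal I$ be the range of $r$ on $\K$.

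Since $\D H=\D L=0$ and $\D r=w=\fb^{-1}\rd_Er$, we have $\D=\rd_t+\fb^{-1}\rd_E$. Define
\[
\omega=2\pi\Big/\int_0^{2\pi}\fb\,dE,\qquad \theta=\omega\int_0^E\fb\,dE',\qquad \ell=L .
\]
Up to errors of Gevrey size $O(\ep)$,
\begin{equation}\label{eq:kepler}
\fb\approx a^{3/2}(1-e\cos E),\qquad \omega\approx a^{-3/2},\qquad \theta\approx E-e\sin E,\qquad \ell\approx a(1-e^2).
\end{equation}
So $(\theta,\omega,\ell)$ are also Gevrey coordinates, and
\begin{equation}\label{eq:D}
\D=\rd_t+\omega\rd_\theta,\qquad w=\omega\rd_\theta r,\qquad \rd_w=(\rd_w\theta)\rd_\theta+w\,\omega_H\rd_\omega .
\end{equation}
Here $\omega_H=\rd_H\omega|_L$ is a function of $(\omega,\ell)$.

In the Kepler case $\rd_\theta r$ vanishes only where $\sin E=0$, and there $\rd_\ell r\ne0$. Thus $(\rd_\theta r,\rd_\ell r)$ is bounded away from $0$ near $\K$. The vector field
\[
V=\frac{(\rd_\theta r)\rd_\theta+(\rd_\ell r)\rd_\ell}{(\rd_\theta r)^2+(\rd_\ell r)^2}
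\]
satisfies $Vr=1$ and $V\omega=0$. We also set $Y=t\rd_t-\omega\rd_\omega$, so that $[Y,\D]=-\D$.

For $F$ vanishing for $t\le2$, we write $\D^{-1}F$ for the solution of $\D h=F$ that vanishes for $t\le2$. This operator preserves support in $\K$ and commutes with $\rd_t,\rd_\theta,\rd_\ell$.

\subsection{Gevrey bounds and three identities}
In the coordinates $(\alpha,\theta,\omega,\ell)$ with $\alpha=\omega t$, we have $\rd_t=\omega\rd_\alpha$ and $Y=-\omega\rd_\omega$. Outside the next definition and similar explicit uses of $\alpha$, the derivative $\rd_\omega$ is taken at fixed $t$.

\begin{definition}
Let $B$ be a constant multiple of a power of $t$. We write $u=\OO(B)$ if
\[
|\rd^\beta_{\alpha,\theta,\omega,\ell}u|\le C^{|\beta|+1}|\beta|!^\sigma B(t)\qquad\text{for all }\beta,
\]
for $t\ge1$ and $z$ in a fixed neighbourhood of $\K$. A \emph{coefficient} is a time-independent function that is $\OO(1)$. A \emph{wave} is a function $G=g(\theta-\omega t,\omega,\ell)$, where $g=\OO(\ep)$ is time-independent and supported in $\K$. The wave is \emph{oscillating} if its mean in $\theta$ is zero.
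\end{definition}

Every wave is $\OO(\ep)$. If $G$ is a wave, so are $\rd_\theta G$, $\rd_\ell G$ and $YG$, and they are oscillating if $G$ is. An oscillating wave can be written as $\rd_\theta\widetilde G$, and also as $\rd_t\widetilde G$, for some oscillating wave $\widetilde G$. The letter $c$, with or without indices, denotes a coefficient, and sums of such terms are finite. A \emph{spatial vector field} is a combination of $\rd_\theta,\rd_\omega,\rd_\ell$ with coefficients.

\begin{lemma}
Let $h$ be supported in $\K$, let $X$ be a spatial vector field, let $G$ be a wave, and let $v=v(t,r)$. Then
\begin{align}
\Pi(cXh)&=r\rd_r\Pi\Big(\frac{cXr}{r}h\Big)+\Pi(c'h),\label{eq:out}\\
cG\,\rd_rv&=\rd_\theta(c_1Gv)+\rd_\ell(c_2Gv)+\sum c'G'v,\label{eq:in}\\
t\,\Pi(cGv)&=\sum\Pi(c'G'v)\qquad\text{if $G$ is oscillating}.\label{eq:mix}
\end{align}
The $G'$ are waves, and they are oscillating if $G$ is.
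\end{lemma}
\begin{proof}
For \eqref{eq:out}, integrate by parts in $w$ and $L$. For \eqref{eq:in}, write $\rd_rv=Vv$ and use the Leibniz rule. For \eqref{eq:mix}, write $G=\rd_\theta\widetilde G$ and take $X=\rd_\omega-(\rd_\omega r)V$. Then $tG=-X\widetilde G+\sum c'G'$. Since $Xr=0$, we have $Xv=0$, and \eqref{eq:out} gives $\Pi(cX(\widetilde Gv))=\Pi(c''\widetilde Gv)$.
\end{proof}

\begin{lemma}\label{lem:calculus}
Let $u=\OO(B)$.
\begin{enumerate}
\item $\rd_tu$, $Yu$ and $Vu$ are $\OO(B)$, and $Xu=\OO(tB)$ for every spatial vector field $X$.
\item If $u$ is supported in $\K$, then $\Pi u$, $\V u$ and $\rd_r\V u$ are $\OO(B)$.
\item If $B$ is constant and $u$ vanishes for $t\le2$, then $\D^{-1}u=\OO(tB)$.
\item If also $|u|\ls B'\le B$, then $u=\OO(\sqrt{BB'})$ for $t\ge2$, on a slightly smaller neighbourhood of $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\omega\rd_\omega=t\rd_t-Y$.

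For (2), the fields $V$ and $Y+\omega(\rd_\omega r)V$ act on functions of $(t,r)$ as $\rd_r$ and $t\rd_t$. Integrating by parts,
\[
\rd_r\Pi u=\Pi\big((V+c)u\big),\qquad t\rd_t\Pi u=\Pi\big((Y+\omega(\rd_\omega r)V+c')u\big).
\]
Iteration gives Gevrey bounds for $\Pi u$ in the variables $(\log t,\log r)$, and then for $\V u$ by \eqref{eq:G}. Finally, $\log t=\log\alpha-\log\omega$.

For (3), use $\D^{-1}u=\omega^{-1}\int_0^\infty u(\alpha-s,\theta-s,\omega,\ell)\,ds$.

For (4), localize to a ball of fixed radius with a Gevrey cutoff. Then apply the Landau--Kolmogorov inequality $\|\rd^ju\|_\infty^2\le C^j\|u\|_\infty\|\rd^{2j}u\|_\infty$ and $(2j)!\le4^jj!^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: a first approximate solution}\label{sec:first}

\begin{lemma}\label{lem:local}
For $t\le3$, the solution $f$ is supported within $O(\ep)$ of the Kepler orbits through $\mathcal S_0$, and $|\rd_{t,z}^\beta f|\le C^{|\beta|+1}|\beta|!^\sigma\ep$.
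\end{lemma}
\begin{proof}
Since $\|f\|_\infty\le\ep$, \eqref{eq:G} gives $|\rd_r\varphi|\ls\ep$ while the support stays in a fixed compact set. This proves the first claim.

Write the equation as $\rd_tf+W\cdot\nabla_zf=0$. Let $a_j$ and $b_j$ be the suprema over that compact set of the $z$-derivatives of order $j$ of $f$ and of $W$. For any $n$ and large $R=R(t)$, put $\mathcal E=\sum_{j\le n}a_jR^{-j}j!^{-\sigma}$. By \eqref{eq:G},
\[
\sum_{1\le k\le n}b_kR^{1-k}k!^{-\sigma}\ls1+\mathcal E .
\]
Differentiating the equation gives $\dot a_j\ls\sum_{k=1}^j\binom jkb_ka_{j-k+1}$. Also $\binom jkk!^\sigma(j-k+1)!^\sigma\le(j-k+1)j!^\sigma$, because $\binom jk\ge j-k+1$. Hence
\[
\dot{\mathcal E}\le\big(C(1+\mathcal E)-\dot R/R\big)\sum_{j\le n}j\,a_jR^{-j}j!^{-\sigma}.
\]
Taking $R=R_0\ee^{2Ct}$ with $R_0$ large gives $\mathcal E\le2\ep$, uniformly in $n$.

For time derivatives, let $m_j=j!^\sigma(1+j)^{-2}$, so that $\sum_k\binom jkm_km_{j-k+1}\ls m_{j+1}$. Suppose that $|\rd_t^i\rd_z^\beta f|\le C\ep R_1^iR_2^{|\beta|}m_{i+|\beta|}$ for $i\le i_0$ and all $\beta$. By \eqref{eq:G}, $W$ obeys the same bound with another constant in place of $C\ep$. The Leibniz rule in $\rd_tf=-W\cdot\nabla_zf$ then gives the bound for $i_0+1$, provided $R_1/R_2$ is a large constant.
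\end{proof}

\begin{proposition}\label{prop:first}
For every $K$ there are a potential $\varphi_*$ as in Section~\ref{sec:setup}, a wave $\bar f=g(\theta-\omega t,\omega,\ell)$ with $\|g\|_\infty\le2\ep$, and a function $\fa$ supported in $\K$, such that $\fa=f$ for $t\le2$ and, for $1\le t\le T$,
\[
\fa-\bar f=\OO(\ep t^{-K}),\qquad \pa:=\V\fa-\varphi_*=\OO(\ep t^{-K}),\qquad \cR[\fa]=\OO(\ep^K).
\]
\end{proposition}
\begin{proof}
Let $T_0=\ep^{-1/4}$, and let $k$ be a large integer.

\step{Step 1: Iteration around the Kepler flow} In this step we use the coordinates for $\varphi_*=0$. Solve $\D_0f^{(0)}=\chi(t)\,\rd_r\varphi\,\rd_wf$ with data $\fin$. Then $f^{(0)}=f$ for $t\le2$. By Lemma~\ref{lem:local}, $f^{(0)}$ is Gevrey for $t\le3$, and afterwards it is a wave. So $f^{(0)}=\OO(\ep)$ and $\cR[f^{(0)}]=\OO(\ep^2t)$.

Define $f^{(j+1)}=f^{(j)}-\D_0^{-1}\cR[f^{(j)}]$. Then $\cR[f^{(j+1)}]$ is the difference of the quadratic terms at $f^{(j)}$ and $f^{(j+1)}$. By Lemma~\ref{lem:calculus}, each step gains a factor $\ep T_0^2=\ep^{1/2}$ for $t\le T_0$. After finitely many steps we obtain $f^\sharp=\OO(\ep)$ on $t\le T_0$, with
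\[
f^\sharp=f\ \text{ for }t\le2,\qquad \|f^\sharp\|_\infty\le2\ep,\qquad |\cR[f^\sharp]|\le\ep T_0^{-k-1}.
\]
It is supported within $O(\ep)$ of the Kepler orbits through $\mathcal S_0$.

\step{Step 2: The static potential and the profile} Fix $\varphi_*=\V f^\sharp(T_0)$, and use its coordinates from now on. Passing to them changes $\alpha$ by $\ep\alpha$ times a coefficient, and the other coordinates by $\ep$ times a coefficient. As $\ep T_0\le1$, we still have $f^\sharp=\OO(\ep)$.

Let $\bar f$ be the wave that equals $f^\sharp$ on the surface $\alpha=T_0\min_\K\omega$. In $\K$, this surface lies in $c_0T_0\le t\le T_0$ for a constant $c_0>0$. Applying \eqref{eq:mix} $k$ times to the oscillating part of $\bar f$, and then \eqref{eq:G}, we get
\begin{equation}\label{eq:free}
\|\V\bar f(t)-\V\bar f(T_0)\|_{C^1}\ls\ep(t^{-k}+T_0^{-k})\qquad(t\ge1).
\end{equation}
For $1\le\tau\le c_0T_0$, let $\mathcal E(\tau)=\sup_{\tau\le t\le T_0}\|\V f^\sharp(t)-\varphi_*\|_{C^1}$. By \eqref{eq:R},
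\[
|\D f^\sharp|\ls\ep T_0\mathcal E(\tau)+\ep T_0^{-k-1}\qquad\text{for }\tau\le t\le T_0 .
\]
Integrating along characteristics from the surface gives $|f^\sharp-\bar f|\ls\ep^{1/2}\mathcal E(\tau)+\ep T_0^{-k}$ on the same interval. With \eqref{eq:free} and \eqref{eq:G}, this yields $\mathcal E(\tau)\ls\ep\tau^{-k}+\ep^{1/2}\mathcal E(\tau)$. Therefore
\[
|f^\sharp-\bar f|+|\D f^\sharp|\ls\ep t^{-k}\qquad(1\le t\le T_0).
\]

\step{Step 3: Gluing} Put $\fa=\bar f+\chi(3t/T_0)(f^\sharp-\bar f)$. By Step 2, for all $t\ge1$,
\[
|\fa-\bar f|\ls\ep t^{-k},\qquad \|\pa\|_{C^1}\ls\ep(t^{-k}+T_0^{-k}),\qquad |\cR[\fa]|\ls\ep tT_0^{-k}.
\]
For the last bound, use $\fa=f^\sharp$ when $t\le2T_0/3$, and estimate the two terms of \eqref{eq:R} separately otherwise. The three functions are also $\OO(\ep)$, $\OO(\ep)$ and $\OO(\ep t)$. Since $T_0^{-k}\ls t^{-k/(4M)}$ for $t\ls T$, Lemma~\ref{lem:calculus}(4) gives the result for $t\ge2$ when $k$ is large. For $t\le2$ there is nothing more to prove.
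\end{proof}

\section{Proof of Theorem~\ref{thm:main}: norms built on scaling and time translation}\label{sec:norms}

By the assumption on $M$, we can fix $\kappa\in(0,\frac1{10})$ with $(M-1+\kappa)(\sigma-1)\le\frac12-4\kappa$. Set
\[
\fl=\log\tfrac1\ep,\qquad \Lambda=\ep^{-\kappa},\qquad n=\lfloor\Lambda\ep T\rfloor,\qquad \varrho=\Lambda^3\ep^{1/2},\qquad T_1=\Lambda/\varrho .
\]
Then
\begin{equation}\label{eq:param}
\varrho\,n^{\sigma-1}\le\Lambda^{-1},\qquad \ep T_1^2=\Lambda^{-4},\qquad T_1\le(\Lambda\ep)^{-1},\qquad \fl,\ n,\ T_1\le T .
\end{equation}

In the coordinates $(t,a,e,E)$, let $S=t\rd_t+\frac23a\rd_a$. On functions of $(t,r)$ it acts as $t\rd_t+\frac23r\rd_r$. We call the five vector fields $\rd_t,S,a\rd_a,\rd_e,\rd_E$ \emph{letters}, and we call the last three \emph{spatial}. We give $\rd_t$, $S$ and the spatial letters the respective radii
\[
\delta_t=\varrho\,t^{-1/\fl},\qquad \delta_S=\frac{\delta_t}{1+\Lambda\ep t},\qquad \delta_z=\frac{\delta_t}{\Lambda t}.
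\]
On $[1,T]$ we have $\delta_t\approx\varrho$, and
\begin{equation}\label{eq:radii}
\ep\delta_S\le\delta_z\le\frac{2\delta_S}\Lambda,\qquad \delta_z\gtrsim\frac1{T_1t},\qquad \delta_S\gtrsim\frac\Lambda t\ \text{ if }t\ge T_1 .
\end{equation}
For a word $I$, let $\Gamma^I$ be the product of its letters and $\delta^I(t)$ the product of their radii. For $m\le n$, $p\in\mathbb R$ and $\nu\ge0$, define
\[
\|u\|_{m;p,\nu}=\sup_{1\le t\le T}\ \sup_{|I|\le m}\ \frac{\delta^I(t)\,\|\Gamma^Iu(t)\|_{L^\infty(\K)}}{t^p\,(1+|I|)^\nu\,|I|!}.
\]
All constants below are independent of $m$. We omit $m$ when it is the same on both sides of an inequality.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\phi=\OO(Bt^q)$ with $B$ constant, then $\delta^I|\Gamma^I\phi|\ls Bt^q(C/\Lambda)^{|I|}|I|!$ for $|I|\le n$. Consequently $\|\phi u\|_{p+q,\nu}\ls B\|u\|_{p,\nu}$.
\item $\|uu'\|_{p+p',\nu+\nu'+1}\le\|u\|_{p,\nu}\|u'\|_{p',\nu'}$.
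\item For a spatial vector field $X$, $\|\rd_tu\|_{m;p,\nu+1}+\|Xu\|_{m;p+1,\nu+1}\ls T_1\|u\|_{m+1;p,\nu}$.
\item If $u=0$ for $t\le T_1$, then $\|Su\|_{m;p+1,\nu+1}\ls\Lambda^{-1}\|u\|_{m+1;p,\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $\delta^I|\Gamma^Iy|\le(C\varrho)^{|I|}|I|!^\sigma$ for $y\in\{\alpha,\theta,\omega,\ell\}$ and $|I|\ge1$. This is clear for the last three, which are time-independent Gevrey functions. For $\alpha=t\omega$ there are three cases.
\begin{itemize}
\item If $I$ contains $\rd_t$, the factor $t$ disappears.
\item If $I$ contains a spatial letter, we use $t\delta_z\le\varrho$.
\item Otherwise $\Gamma^I\alpha=t(S+1)^{|I|}\omega$. Here $(S+1)\omega=\OO(\ep)$ by \eqref{eq:kepler}, and $\ep t\delta_S\le\varrho$.
\end{itemize}
The Fa\`a di Bruno formula now gives $\delta^I|\Gamma^I\phi|\ls Bt^q(C\varrho)^{|I|}|I|!^\sigma$. As $j!^{\sigma-1}\le n^{(\sigma-1)j}$ for $j\le n$, \eqref{eq:param} proves the first claim in (1). The rest of (1) and part (2) follow from the Leibniz rule and $\binom jkk!(j-k)!=j!$. For (3) and (4), append one letter to the word and use \eqref{eq:radii}.
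\end{proof}

The next lemma says that passing from a distribution function to its potential does not reduce any radius.

\begin{lemma}\label{lem:field}
If $h$ is supported in $\K$ and $b\le2$, then $\|(r\rd_r)^b\V h\|_{p,\nu}\ls\|h\|_{p,\nu}$.
\end{lemma}
\begin{proof}
\step{Step 1: Words in $S$ and $\rd_t$} Define a coefficient $\mathcal J$ by $dr\,dw\,dL=\mathcal J\,r\,d(\log a)\,de\,dE$. Then
\[
\Pi h(t,r)=\iint(\mathcal Jh)\Big(t,\frac r{1-e\cos E},e,E\Big)\,de\,dE .
\]
Both $S$ and $\rd_t$ pass under this integral, and they commute with $r\rd_r$ and $\mathcal G$. Let $v=(r\rd_r)^b\V h$. By \eqref{eq:G} and Lemma~\ref{lem:basic}(1), there is $\mathcal A\ls\|h\|_{m;p,\nu}$ such that
\begin{equation}\label{eq:words}
\delta^I\delta^J|\Gamma^I\Gamma^Jv|\le\mathcal A\,t^p(1+j)^\nu j!,\qquad j=|I|+|J|\le m,
\end{equation}
whenever $I$ is empty and $J$ is a word in $S$ and $\rd_t$.

\step{Step 2: General words} We prove \eqref{eq:words} for all $I$, with the same $\mathcal A$, by induction on $|I|$. If the last letter of $I$ is $S$ or $\rd_t$, we move it into $J$. If it is a spatial letter $X$, then on functions of $(t,r)$, such as $\Gamma^Jv$,
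\[
X=cS-ct\,\rd_t,\qquad c=\tfrac32X\log r .
\]
By \eqref{eq:radii}, both $\delta_z/\delta_S$ and $t\delta_z/\delta_t$ are at most $2/\Lambda$. The Leibniz rule, Lemma~\ref{lem:basic}(1) and the induction hypothesis bound the left side of \eqref{eq:words} by
\[
\frac C\Lambda\sum_k\binom{|I|-1}k2^{-k}k!\,\mathcal A\,t^p(1+j)^\nu(j-k)!\le\frac{2C}\Lambda\,\mathcal A\,t^p(1+j)^\nu j! .
\]
This closes the induction, since $\Lambda$ is large.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $F$ be smooth, supported in $\K$, and zero for $t\le2$. For $\mu\ge0$ and $p\ge0$,
\[
\|(\D+\mu)^{-1}F\|_{p,\nu}\ls\min\big\{\fl\,\|F\|_{p-1,\nu+1},\ \mu^{-1}\|F\|_{p,\nu}\big\}.
\]
\end{lemma}
\begin{proof}
Let $h=(\D+\mu)^{-1}F$ and $\mathcal A=\|h\|_{m;p,\nu}$. We commute with $\fb\D=\fb\rd_t+\rd_E$. Every letter $\Gamma$ commutes with $\rd_E$, and $[\Gamma,c\rd_t]=(\Gamma'c)\rd_t$, where $S'=S-1$ and $\Gamma'=\Gamma$ for the other letters. Summing over nonempty subwords $J$,
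\begin{equation}\label{eq:comm}
\fb(\D+\mu)\Gamma^Ih=\Gamma^I(\fb F)-\sum_{\emptyset\ne J\subset I}\big((\Gamma'^J\fb)\rd_t+\mu\,\Gamma^J\fb\big)\Gamma^{I\setminus J}h .
\end{equation}
Let $k=|J|$. If $J$ contains $\rd_t$, then $\Gamma'^J\fb=0$. If $J$ contains only $S$, we gain a factor $\ep$, because $(S-1)\fb=\OO(\ep)$ by \eqref{eq:kepler}; recall that $\ep\delta_S\le\delta_z$. In the remaining case $\delta^J$ contains a factor $\delta_z$. Since $k!\le n^{k-1}$, in all cases
\[
\delta^J|\Gamma'^J\fb|\ls\delta_z(C\varrho)^{k-1}k!^\sigma\ls\frac{\delta_t}{\Lambda t}\,2^{-k}k! .
\]
The word $\rd_t\Gamma^{I\setminus J}$ has length $j-k+1$, where $j=|I|$, and $\binom jkk!(j-k+1)!\le j\cdot j!$. So $\delta^I$ times the right side of \eqref{eq:comm} is at most a constant times
\[
t^p(1+j)^\nu j!\,\Big[\min\Big\{\frac{1+j}t\|F\|_{p-1,\nu+1},\ \|F\|_{p,\nu}\Big\}+\frac{\mathcal A}\Lambda\Big(\frac jt+\mu\Big)\Big].
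\]
Now integrate along characteristics. For $\tau\le t$ we have $\delta^I(t)\le(\tau/t)^{j/\fl}\delta^I(\tau)$, and
\[
\int_1^t\Big(\frac\tau t\Big)^{j/\fl}\frac{d\tau}\tau\ls\frac\fl{1+j},\qquad \mu\int_1^t\ee^{-\mu(t-\tau)}d\tau\le1 .
\]
We obtain the stated bound for $\mathcal A$, up to a term $C\fl\Lambda^{-1}\mathcal A$, which can be absorbed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the echo estimate}\label{sec:echo}

Fix an integer $i\ge2$, depending only on $M$ and $\kappa$, such that $T^2(\fl/\Lambda)^{i-1}\le1$.

\begin{lemma}\label{lem:echo}
Let $G$ be an oscillating wave, and let $u=u(t,r)$ vanish for $t\le T_1$. Then
\[
\|\V\D^{-1}(cGu)\|_{m;0,0}\ls\ep\fl\,\|u\|_{m+i-1;1,1}.
\]
\end{lemma}
\begin{proof}
By a \emph{term of type $(k,l)$} we mean an expression
\begin{equation}\label{eq:type}
\mathcal B=t^{-k-p}(r\rd_r)^b\,\V\big(c'\,\D^{-k-1}(cGv)\big),\qquad v=t^{-k-q}S^ku,
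\end{equation}
where $p,q,b\ge0$ are integers with $p+q=l$ and $b\le l$, the functions $c,c'$ are any coefficients, and $G$ is any oscillating wave. Note that $v$ is a function of $(t,r)$. We have to bound a term of type $(0,0)$.

\step{Step 1: The size of a term} Let $l\le2$. By Lemma~\ref{lem:basic},
\[
\|cGv\|_{m;1-q,k+1}\ls\ep\Lambda^{-k}\|u\|_{m+k;1,1}.
\]
Apply Lemma~\ref{lem:transport} $k+1$ times, and then Lemma~\ref{lem:field}. This gives
\begin{equation}\label{eq:size}
\|\mathcal B\|_{m;2-l,0}\ls\ep\fl\,(\fl/\Lambda)^k\,\|u\|_{m+k;1,1}.
\end{equation}

\step{Step 2: Integration by parts} We claim that a term of type $(k,l)$ is a sum of one term of type $(k+1,l)$ and finitely many terms of type $(k,l+1)$.

Write $h\equiv h'$ if $t^{-k-p}(r\rd_r)^b\V(c'(h-h'))$ is a sum of terms of type $(k,l+1)$. Recall that $\rd_\theta$ and $\rd_\ell$ commute with $\D^{-1}$. By \eqref{eq:out} and \eqref{eq:in}, each of the following is $\equiv0$, for any coefficient $c$ and any oscillating wave $G$:
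\begin{equation}\label{eq:null}
\begin{gathered}
t^{-1}\D^{-k-1}(cGv),\qquad t^{-1}\omega\rd_\omega\D^{-k-1}(cGv),\qquad t^{-1}\D^{-k-1}(cG\rd_rv),\\
\D^{-k-1}(t^{-1}cGv),\qquad \D^{-k-1}(t^{-1}cG\rd_rv).
\end{gathered}
\end{equation}
Write $G=\rd_t\widetilde G$ with $\widetilde G$ oscillating. Then
\begin{equation}\label{eq:ibp}
\D^{-k-1}(cGv)=\rd_t\D^{-k-1}(c\widetilde Gv)-\D^{-k-1}(c\widetilde G\,\rd_tv).
\end{equation}
In the first term on the right we use
\[
\rd_t=t^{-1}(Y+\omega\rd_\omega),\qquad Y\D^{-1}=\D^{-1}(Y+1),\qquad Yv=Sv+c''\rd_rv,
\]
and the fact that $Y\widetilde G$ is an oscillating wave. In the second we use $\rd_tv=t^{-1}(Sv-\frac23r\rd_rv)$. In both, $Sv=t^{-k-q}S^{k+1}u-(k+q)v$. Put $F=c\widetilde G\,t^{-k-q-1}S^{k+1}u$. By \eqref{eq:null}, the right side of \eqref{eq:ibp} is
\[
\equiv t^{-1}\D^{-k-1}(tF)-\D^{-k-1}F=-(k+1)\,t^{-1}\D^{-k-2}F .
\]
The equality holds because $[\D^{-1},t]=-\D^{-2}$. The last expression produces a term of type $(k+1,l)$, which proves the claim.

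\step{Step 3: Conclusion} Repeat Step 2 until every term has $l=2$ or $k=i-1$. The number of terms depends only on $i$. For $l=2$, \eqref{eq:size} is the required bound. For $k=i-1$, use \eqref{eq:size}, the inequality $\|\mathcal B\|_{0,0}\le T^2\|\mathcal B\|_{2-l,0}$, and the choice of $i$.
\end{proof}

\begin{proposition}\label{prop:loop}
Let $\bar f$ be a wave, and let $\psi=\psi(t,r)$ vanish for $t\le2$. Then
\[
\|\V\D^{-1}(\rd_r\psi\,\rd_w\bar f)\|_{m;0,0}\ls\Lambda^{-3}\|\psi\|_{m+i;0,0}.
\]
\end{proposition}
\begin{proof}
Assume $\|\psi\|_{m+i;0,0}=1$. By \eqref{eq:D},
\begin{equation}\label{eq:dw}
\rd_w\bar f=wG_0+t\,wG_1+\sum cG,
\end{equation}
where $G_0$ is a wave independent of $t$ and $\theta$, while $G_1$ and the $G$ are oscillating waves. Split $\psi=\psi_1+\psi_2$ with $\psi_1=\chi(2t/T_1)\psi$. The cutoff is $\OO(1)$, so both pieces have norm $\ls1$.

\step{Step 1: Early times} By \eqref{eq:in} and \eqref{eq:out}, the contribution of $\psi_1$ is a sum of terms $(r\rd_r)^b\V(c'\D^{-1}(t^qcG\psi_1))$ with $b,q\le1$ and $G$ a wave. As $t\ls T_1$ on the support of $\psi_1$, we have $\|t^qcG\psi_1\|_{-1,1}\ls\ep T_1^2$. Lemmas~\ref{lem:transport} and~\ref{lem:field} give the bound $\fl\ep T_1^2$.

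\step{Step 2: The mean} We have $wG_0\rd_r\psi_2=\rd_\theta F$ with $F=\omega G_0\psi_2$. Define
\[
\mathcal TF=\int_0^\infty\frac{F(t-s,\theta-\omega s,\omega,\ell)}{1+s}\,ds=\int_0^\infty\ee^{-\mu}(\D+\mu)^{-1}F\,d\mu .
\]
By Lemma~\ref{lem:transport}, the norm of $\mathcal T$ for $\|\cdot\|_{0,0}$ is $\ls\int_0^\infty\ee^{-\mu}\min\{\fl T,\mu^{-1}\}\,d\mu\ls\fl$. Differentiating the first formula in $\omega$ shows that
\[
\D^{-1}\rd_\theta F=\rd_\theta\mathcal TF-\rd_\omega\mathcal TF+\mathcal T\rd_\omega F .
\]
Apply \eqref{eq:in} to the part of $\rd_\omega F$ that contains $\rd_r\psi_2$, and commute $\rd_\theta,\rd_\ell$ with $\mathcal T$. By \eqref{eq:out}, $\V\D^{-1}\rd_\theta F$ is then a sum of terms $(r\rd_r)^b\V(c'\mathcal T(cG\psi_2))$ with $b\le1$ and $G$ a wave. Its norm is $\ls\fl\ep$.

\step{Step 3: The oscillating part} Since $\D G_1=0$ and $\D r=w$,
\[
\D^{-1}(t\,wG_1\rd_r\psi_2)=tG_1\psi_2-\D^{-1}\big(G_1\rd_t(t\psi_2)\big).
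\]
By \eqref{eq:mix} and Lemma~\ref{lem:field}, $\|\V(tG_1\psi_2)\|_{0,0}\ls\ep$. All remaining terms have the form $\V\D^{-1}(cGu)$, with $G$ oscillating and $u=\rd_t(t\psi_2)$ or $u=\rd_r\psi_2=V\psi_2$. By Lemma~\ref{lem:basic}(3), $\|u\|_{m+i-1;1,1}\ls T_1$. Lemma~\ref{lem:echo} bounds these terms by $\fl\ep T_1$.

The total is $\ls\fl\ep T_1^2=\fl\Lambda^{-4}\le\Lambda^{-3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: an exponentially accurate solution}\label{sec:iteration}

From now on, $C^j$ norms are taken in $z$, or in $r\in\mathcal I$, at a fixed time.

\begin{proposition}\label{prop:accurate}
For every $K$ there are $\varphi_*$ and $\bar f$ as in Proposition~\ref{prop:first}, and a function $\widetilde f$ supported in $\K$, such that $\widetilde f=f$ for $t\le2$ and, for $1\le t\le T$,
\begin{equation}\label{eq:approx}
\|\widetilde f-\bar f\|_{C^K}+\|\V\widetilde f-\varphi_*\|_{C^K}\ls\ep t^{-K},
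\end{equation}
and $|\cR[\widetilde f]|\le\exp(-n/(3i))$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:first} with a large integer $K'$ in place of $K$. By \eqref{eq:R},
\[
\cR[\fa+h]=\cR[\fa]+\D h-\mathcal Lh-\mathcal P(h,h),
\]
where
\[
\mathcal Lh=\rd_r\V h\,\rd_w\bar f+\rd_r\V h\,\rd_w(\fa-\bar f)+\rd_r\pa\,\rd_wh,\qquad \mathcal P(h,h')=\rd_r\V h\,\rd_wh' .
\]
For $h$ supported in $\K$ and zero for $t\le2$, put $\cN_m(h)=\|\V h\|_{m;0,0}+\|h\|_{m;3,0}$. Lemmas~\ref{lem:basic}--\ref{lem:transport} give
\begin{equation}\label{eq:N}
\cN_m(\D^{-1}F)\ls\fl\|F\|_{m;-1,1},\qquad \|\rd_r\V h\|_{m;1,1}+\|\rd_wh\|_{m;4,1}\ls T_1\cN_{m+1}(h).
\end{equation}

\step{Step 1: The linear and quadratic terms} We claim that
\begin{equation}\label{eq:contract}
\cN_m(\D^{-1}\mathcal Lh)\ls\Lambda^{-3}\cN_{m+i}(h),\qquad \cN_m(\D^{-1}\mathcal P(h,h'))\ls T^{11}\cN_{m+1}(h)\,\cN_{m+1}(h').
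\end{equation}
For the first term of $\mathcal Lh$, Proposition~\ref{prop:loop} bounds the first part of $\cN_m$. As $\rd_w\bar f=\OO(\ep t)$, this term is also $\ls\ep T_1\cN_{m+1}(h)$ in $\|\cdot\|_{m;2,1}$, so Lemma~\ref{lem:transport} bounds the second part.

In the other two terms of $\mathcal Lh$, the factors $\rd_w(\fa-\bar f)$ and $\rd_r\pa$ are $\OO(\ep t^{-5})$. These terms are thus $\ls\ep T_1\cN_{m+1}(h)$ in $\|\cdot\|_{m;-1,1}$, and \eqref{eq:N} applies. Recall that $\fl\ep T_1\le\Lambda^{-3}$.

Finally, Lemma~\ref{lem:basic}(2) gives $\|\mathcal P(h,h')\|_{m;5,3}\ls T_1^2\cN_{m+1}(h)\cN_{m+1}(h')$. Passing to $\|\cdot\|_{m;-1,1}$ costs $T^6(1+n)^2$. With \eqref{eq:param}, this proves \eqref{eq:contract}.

\step{Step 2: Iteration} Let $h_0=0$ and
\[
h_{k+1}=\D^{-1}\big(\mathcal Lh_k+\mathcal P(h_k,h_k)-\cR[\fa]\big).
\]
All $h_k$ are smooth, supported in $\K$, and zero for $t\le2$. By Lemma~\ref{lem:basic}(1) and \eqref{eq:N}, $\cN_n(h_1)\ls T^2\ep^{K'}$. Take $K'$ so large that $T^{13}\ep^{K'}\le\ep$. Induction with \eqref{eq:contract} gives, as long as $(k+1)i\le n$,
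\[
\cN_{n-ki}(h_k)\ls T^2\ep^{K'},\qquad \cN_{n-(k+1)i}(h_{k+1}-h_k)\le\ee^{-k},
\]
uniformly in $k$.

Choose $k=\lfloor n/(2i)\rfloor$ and $\widetilde f=\fa+h_k$. Then $\cR[\widetilde f]=\D(h_k-h_{k+1})$, which is $\ls T^5\ee^{-k}$ by Lemma~\ref{lem:basic}(3). Since $n\gg\fl$, this gives the bound on the error. The same lemma gives $\|h_k\|_{C^K}\ls T^{2K+5}\ep^{K'}$. With Proposition~\ref{prop:first} and \eqref{eq:G}, this proves \eqref{eq:approx} for $K'$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: stability}\label{sec:stability}

Only finitely many derivatives are used in this section. For a function $u$ of $z$, write $u_s=u(\theta+\omega s,\omega,\ell)$. This flow preserves $\K$ and the measure $dz=dr\,dw\,dL$, which is comparable to $d\theta\,d\omega\,d\ell$.

\begin{lemma}\label{lem:kato}
If $\phi=\phi(t,r)$ has compact support in $t$, then
\[
\Big\|\int(\rd_\theta\phi(t))_t\,dt\Big\|_{L^2(\K)}\ls\|\rd_r\phi\|_{L^2(\mathbb R\times\mathcal I)}.
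\]
\end{lemma}
\begin{proof}
Let $v=\rd_r\phi$, and expand $\rd_\theta\phi=(\rd_\theta r)v=\sum_{k\ne0}F_k(t,\omega,\ell)\ee^{\mathrm ik\theta}$. With a hat for the Fourier transform in $t$, the integral equals $\sum_{k\ne0}\widehat F_k(-k\omega,\omega,\ell)\ee^{\mathrm ik\theta}$. For fixed $\omega$, the map $(\theta,\ell)\mapsto r$ is a submersion, uniformly on $\K$. Hence
\[
\int|\widehat F_k(\lambda,\omega,\ell)|^2d\ell\ls\iint|\widehat v(\lambda,r(\theta,\omega,\ell))|^2d\theta\,d\ell\ls\|\widehat v(\lambda)\|_{L^2(\mathcal I)}^2 .
\]
Let $[\omega_1,\omega_2]$ be the range of $\omega$. The square of the norm to be estimated is
\[
\ls\sum_{k\ne0}\int_{\omega_1}^{\omega_2}\|\widehat v(-k\omega)\|^2d\omega=\int\|\widehat v(-\lambda)\|^2\sum_{k:\ \lambda/k\in[\omega_1,\omega_2]}\frac1{|k|}\,d\lambda .
\]
The last sum is at most $1+\log(\omega_2/\omega_1)$, and Plancherel's theorem finishes the proof.
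\end{proof}

\begin{proposition}\label{prop:stability}
There is $C_*\ge1$, depending only on $\mathcal S_0$, and for each $j\ge6$ there is $P=P(j)$, with the following property. Let $\ep^{-1}\le T\le\ep^{-M}$, and let $\bar f$ be a wave with $\|\bar f\|_\infty\le2\ep$. Suppose that $\widetilde f$ is supported in $\K$, equals $f$ for $t\le2$, satisfies \eqref{eq:approx} with some $K\ge2j+4$, and obeys
\[
|\cR[\widetilde f]|\le\eta:=T^{-P}\ee^{-C_*\ep T}\qquad(t\le T).
\]
If $\ep$ is small, then for $t\le T$ the solution $f$ is supported in $\K$, and $\|f-\widetilde f\|_{C^j}\le\ep T^{-j}$.
\end{proposition}
\begin{proof}
Put $d=f-\widetilde f$, $\phi=\V d$ and $\psi=\V f-\varphi_*$. As a bootstrap assumption, suppose that on $[1,T']$, with $T'\le T$, the solution is supported in $\K$ and
\begin{equation}\label{eq:boot}
\|\psi(t)\|_{C^2}\le\ep^{3/4}t^{-6}.
\end{equation}
By \eqref{eq:approx} this holds for $T'=2$. Along characteristics, $L$ is constant and $\dot H=-w\rd_r\psi$. So $H$ changes by $O(\ep^{3/4})$, and the support stays away from $\rd\K$. By \eqref{eq:R},
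\begin{equation}\label{eq:diff}
\D d=F:=\rd_r\phi\,\rd_w\bar f+\rd_r\phi\,\rd_w(\widetilde f-\bar f)+\rd_r\psi\,\rd_wd-\cR[\widetilde f].
\end{equation}
Let $\gamma=C_*\ep$ and $\mathcal E=\|\ee^{-\gamma t}\rd_r\phi\|_{L^2([1,T']\times\mathcal I)}$. The field $\D-\rd_r\psi\,\rd_w$ is divergence free and $|\rd_w\widetilde f|\ls\ep t$. The $L^2$ estimate for \eqref{eq:diff} therefore gives
\begin{equation}\label{eq:L2}
\ee^{-\gamma t}\|d(t)\|_{L^2}\ls\ep t^{3/2}\mathcal E+t\eta .
\end{equation}

\step{Step 1: Duality} Let $\zeta$ have norm $1$ in $L^2([1,T']\times\mathcal I)$, and put $\Xi(t,r)=\pi\int_r^\infty\zeta(t,\varsigma)\varsigma^{-2}d\varsigma$. By \eqref{eq:G} and Duhamel's formula,
\begin{equation}\label{eq:dual}
\iint\ee^{-\gamma t}\rd_r\phi\;\zeta\,dr\,dt=\iint_{1<\tau<t<T'}\ee^{-\gamma t}\int F(\tau)\,\Xi(t)_{s}\,dz\,d\tau\,dt,\qquad s=t-\tau .
\end{equation}
By \eqref{eq:D},
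\begin{equation}\label{eq:dXi}
\rd_w(\Xi_s)=(\rd_w\theta)(\rd_\theta\Xi)_s+w\,\omega_H(\rd_\omega\Xi)_s+s\,w\,\omega_H(\rd_\theta\Xi)_s .
\end{equation}
In particular $\|\Xi_s\|_{L^2(\K)}+(1+s)^{-1}\|\rd_w(\Xi_s)\|_{L^2(\K)}\ls\|\zeta(t)\|_{L^2}$.

\step{Step 2: The small terms} The last term of $F$ contributes $\ls T^2\eta$ to \eqref{eq:dual}. By \eqref{eq:approx} and Young's inequality, the second contributes
\[
\ls\|\ee^{-\gamma s}\|_{L^2(0,\infty)}\,\ep\,\mathcal E\ls\ep^{1/2}\mathcal E .
\]
In the third, we integrate by parts in $w$ and use \eqref{eq:boot} and \eqref{eq:L2}. It contributes
\[
\ls\|(1+s)\ee^{-\gamma s}\|_{L^2(0,\infty)}\,\ep^{3/4}(\ep\mathcal E+\eta)\ls\ep^{1/4}\mathcal E+T\eta .
\]

\step{Step 3: The main term} In the first term of $F$, integrate by parts in $w$ and insert \eqref{eq:dXi}. By Young's inequality, the two terms without the factor $s$ contribute $\ls\ep\gamma^{-1}\mathcal E$. In the remaining one, use $w\rd_r\phi=\omega\rd_\theta\phi$ and change variables by the flow for time $\tau$. It becomes
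\[
-\int g\,\omega\,\omega_H\iint s_+\ee^{-\gamma s}\;\big(\ee^{-\gamma\tau}\rd_\theta\phi(\tau)\big)_\tau\,\big(\rd_\theta\Xi(t)\big)_t\,d\tau\,dt\,dz,
\]
where $\phi$ and $\Xi$ are extended by zero outside $[1,T']$. Now write
\[
s_+\ee^{-\gamma s}=\frac1{2\pi}\int\frac{\ee^{\mathrm i\lambda(t-\tau)}}{(\gamma+\mathrm i\lambda)^2}\,d\lambda .
\]
For each $\lambda$ the two time integrals separate. Apply the Cauchy--Schwarz inequality in $z$, and Lemma~\ref{lem:kato} to $\ee^{-(\gamma+\mathrm i\lambda)\tau}\phi$ and to $\ee^{\mathrm i\lambda t}\Xi$. As $\int|\gamma+\mathrm i\lambda|^{-2}d\lambda=\pi/\gamma$, this term is also $\ls\ep\gamma^{-1}\mathcal E$.

This step uses only $\|g\|_\infty\le2\ep$ and the coordinates, which converge to the Kepler coordinates as $\ep\to0$. Its constant $C_0$ therefore depends only on $\mathcal S_0$. We have shown that
\[
\mathcal E\le(C_0/C_*+C\ep^{1/4})\,\mathcal E+CT^2\eta .
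\]
Take $C_*=1+2C_0$. Then $\mathcal E\ls T^2\eta$, and \eqref{eq:L2} gives $\|d(t)\|_{L^2}\ls T^{4-P}$.

\step{Step 4: Higher derivatives} The function $f(t)_t$ is transported by a vector field $W$ with $\|W\|_{C^k}\ls t^{k+1}\|\psi\|_{C^{k+1}}$. By \eqref{eq:boot}, $\|W\|_{C^1}$ is integrable in time. By \eqref{eq:G}, $\|\psi\|_{C^{k+1}}\ls1+\|f\|_{C^{k-1}}$ for $k\ge1$. Differentiate the transport equation $k$ times. Every term that contains two or more derivatives of $W$ is controlled by powers of $t$ and of $\|f\|_{C^{k-1}}$. Gr\"onwall's lemma and induction give $\|f\|_{C^k}\ls T^{P_k}$, with $P_k$ depending only on $k$.

By \eqref{eq:approx}, $\widetilde f$ obeys such bounds too, for $k\le2j+4$. Hence
\[
\|d\|_{C^j}\ls\|d\|_{L^2}^{1/2}\|d\|_{C^{2j+4}}^{1/2}\ls T^{-j-2}
\]
if $P$ is large in terms of $j$. Thus $\|d\|_{C^j}\le\ep T^{-j}$ for small $\ep$. With \eqref{eq:approx} and \eqref{eq:G} we get $\|\psi\|_{C^2}\ls\ep t^{-6}$. This improves \eqref{eq:boot}, so by continuity we may take $T'=T$.
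\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\le2$, all claims follow from Lemma~\ref{lem:local} and the bounds on $g$ and $\varphi_*$. Let $j=2N+6$, and take $\widetilde f$ from Proposition~\ref{prop:accurate} with $K=2j+4$. Since $n=\lfloor\Lambda\ep T\rfloor$, $\Lambda\to\infty$ and $\ep T\gg\log T$, we have
\[
\exp(-n/(3i))\le T^{-P}\ee^{-C_*\ep T}
\]
for small $\ep$. Proposition~\ref{prop:stability} gives (1), and also
\begin{equation}\label{eq:final}
\|f-\bar f\|_{C^j}+\|\varphi-\varphi_*\|_{C^j}\ls\ep t^{-j}\qquad(1\le t\le T).
\end{equation}
Composition with $\theta\mapsto\theta+\omega t$ costs $t^N$ in $C^N$. This gives (2), and (4) follows from (2) by the chain rule.

It remains to bound $\rd_t\varphi=-\mathcal G\rd_r\Pi(wf)$. By \eqref{eq:final} we may replace $f$ by $\bar f$. The mean of $\bar f$ in $\theta$ is a function of $(H,L)$, so it is even in $w$ and does not contribute. For the oscillating part, \eqref{eq:mix} and Lemma~\ref{lem:calculus}(2) give $\Pi(w\bar f)=\OO(\ep t^{-N})$. This proves (3).
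\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $M=2$, $j=2N+6$, and an integer $K>2P(j)+C_*A+2j+4$. Neither $P(j)$ nor $C_*$ depends on $K$.

In Sections~\ref{sec:setup} and~\ref{sec:first}, read $\OO(B)$ as a bound on finitely many derivatives. The proof of Proposition~\ref{prop:first} consists of a number of differentiations, changes of coordinates and interpolations that is bounded in terms of $K$. Each of them requires only finitely many additional derivatives. So the proposition holds, with any prescribed number of derivatives, when $N'$ is large enough.

Apply it with $2K$ in place of $K$, and set $\widetilde f=\fa$. Then \eqref{eq:approx} holds. For $T=A\ep^{-1}\log\frac1\ep\le\ep^{-2}$ and small $\ep$,
\[
|\cR[\widetilde f]|\le\ep^K\le T^{-P}\ep^{C_*A}=T^{-P}\ee^{-C_*\ep T}.
\]
Proposition~\ref{prop:stability} gives \eqref{eq:final}, and we conclude as above.
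\end{proof}

\begin{thebibliography}{99}
\bibitem{Bed} J. Bedrossian, Nonlinear echoes and Landau damping with insufficient regularity, \emph{Tunis. J. Math.} 3 (2021), 121--205.
\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, Landau damping: paraproducts and Gevrey regularity, \emph{Ann. PDE} 2 (2016), Art. 4.
\bibitem{CL} S. Chaturvedi and J. Luk, Linear and nonlinear phase mixing for the gravitational Vlasov--Poisson system under an external Kepler potential, arXiv:2409.14626.
\bibitem{Eo} S. Eo, Nonlinear phase mixing in Einstein--Vlasov system near Schwarzschild spacetime, arXiv:2609.13394.
\bibitem{FRS} E. Faou, F. Rousset and T. Seetohul, Large time nonlinear dynamics close to inhomogeneous stationary states of the Vlasov-HMF model, arXiv:2609.16998.
\bibitem{GNR} E. Grenier, T. T. Nguyen and I. Rodnianski, Landau damping for analytic and Gevrey data, \emph{Math. Res. Lett.} 28 (2021), 1679--1702.
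\bibitem{HRSS} M. Had\v zi\'c, G. Rein, M. Schrecker and C. Straub, Damping versus oscillations for a gravitational Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} 249 (2025), Art. 45.
\bibitem{HS} M. Had\v zi\'c and M. Schrecker, On quantitative linear gravitational relaxation, arXiv:2505.14856.
\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, Nonlinear Landau damping and wave operators in sharp Gevrey spaces, arXiv:2405.04473.
\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.
\bibitem{KW} B. Kepka and K. Widmayer, Modified scattering dynamics in the Vlasov--Poisson equation near an attractive point mass, arXiv:2511.04363.
\bibitem{Kom} H. Komatsu, The implicit function theorem for ultradifferentiable mappings, \emph{Proc. Japan Acad. Ser. A} 55 (1979), 69--72.
\bibitem{MV} C. Mouhot and C. Villani, On Landau damping, \emph{Acta Math.} 207 (2011), 29--201.
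\bibitem{PW} B. Pausader and K. Widmayer, Stability of a point charge for the Vlasov--Poisson system: the radial case, \emph{Comm. Math. Phys.} 385 (2021), 1741--1769.
\bibitem{RS} P. Rioseco and O. Sarbach, Phase space mixing in an external gravitational central potential, \emph{Classical Quantum Gravity} 37 (2020), 195027.
\bibitem{Rod} L. Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}, World Scientific, 1993.
\bibitem{Sch} A. Schulze, Existence and stability of static shells for the Vlasov--Poisson system with a fixed central point mass, arXiv:0803.1775.
\bibitem{Smu} J. Smulevici, Small data solutions of the Vlasov--Poisson system and the vector field method, \emph{Ann. PDE} 2 (2016), Art. 11.
\bibitem{Zil} C. Zillinger, On nonlinear Landau damping and Gevrey regularity, \emph{Nonlinear Anal.} 260 (2025), 113875.
\end{thebibliography}

\end{document}
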